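\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\bR}{\mathbf R}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Steady Ricci solitons with almost linear curvature decay]{Higher dimensional steady Ricci solitons with curvature decay below $\log\rho/\rho$}
\author{Claude}
\date{Autonomous unpublished manuscript}
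\subjclass[2020]{Primary: 53E20; Secondary: 53C25, 53C35}
\keywords{Ricci flow, steady Ricci soliton, $\kappa$-solution, Bryant soliton}

\begin{abstract}
We show in every dimension that a $\kappa$-noncollapsed steady gradient Ricci soliton with nonnegative curvature operator and $\sup R=1$ is the Bryant soliton if $\limsup_{\rho\to\infty}\rho R/\log\rho<1$, where $\rho$ is the distance from a point. The statement is false with $\le 1$ in place of $<1$.
\end{abstract}

\maketitle

\section{Introduction}

Steady gradient Ricci solitons, $\Ric=\operatorname{Hess}f$, model Type II singularities of the Ricci flow, and one would like to know which conditions single out the rotationally symmetric one, the Bryant soliton. In dimension three, $\kappa$-noncollapsing is enough, as Perelman \cite{Pe} predicted and Brendle \cite{Br1} proved. In higher dimensions, Brendle \cite{Br2} obtained the same conclusion for positively curved solitons asymptotic to $\R\times\mathbb S^{n-1}$. Deng and Zhu then derived these asymptotics from the decay of the scalar curvature $R$. Throughout, metrics are complete, noncollapsing is meant at all scales, and $\rho$ is the distance from a fixed point.

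\begin{theo}[{\cite[Theorem 1.3]{DZ}}]\label{DZ}
A nonflat $\kappa$-noncollapsed steady gradient Ricci soliton with $\Rm\ge0$ and $R\le C/\rho$ is the Bryant soliton, up to scaling.
\end{theo}

Some hypothesis at infinity is needed, because Lai \cite{La} found other noncollapsed examples with $\Rm>0$ for all $n\ge4$. Brendle's theorem has since been strengthened. Zhao and Zhu \cite{ZZ} need a cylindrical limit along only one sequence when $\Rm\ge 0$, and Chan and Lai \cite{CL} need no sign condition on the curvature. In dimension four, the noncollapsed solitons with $\Rm>0$ were classified by Deng \cite{De}; see also Fang \cite{Fa}. When $\max R=1$, Lai's four-dimensional examples satisfy
\begin{equation}\label{lai}
\limsup_{\rho\to\infty}\frac{\rho R}{\log\rho}=1
\end{equation}
by Han, Hebbar and \v Se\v sum \cite[Theorem 1.1]{HHS}, who build on \cite{MMS}. In any dimension, Xiao \cite{Xi} found the same order $\log\rho/\rho$ for $O(n-1)$-symmetric solitons that blow down to $\R^2\times\mathbb S^{n-2}$, and announced that the symmetry follows from this blow-down.

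For $n\ge5$, with no assumption on the symmetry or on the blow-down, linear decay is the weakest decay condition that we know to have been shown to force rotational symmetry. We extend Theorem \ref{DZ} up to the rate \eqref{lai}.

\begin{theo}\label{main}
Let $(M^n,g,f)$ be a nonflat $\kappa$-noncollapsed steady gradient Ricci soliton with nonnegative curvature operator. If
\begin{equation}\label{hyp}
\limsup_{\rho(x)\to\infty}\frac{\rho(x)R(x)}{\log\rho(x)}<\sqrt{\sup\nolimits_M R},
\end{equation}
then $(M,g)$ is the Bryant soliton, up to scaling.
\end{theo}

Condition \eqref{hyp} is scale invariant, and it holds whenever $R=o(\log\rho/\rho)$. By \eqref{lai}, equality cannot be allowed in it.

A \emph{$\kappa$-solution} is a nonflat $\kappa$-noncollapsed Ricci flow $(M,g(t))$, $t\le0$, with bounded nonnegative curvature operator. Fix $p\in M$, and let $p_t$ minimize Perelman's reduced distance from $(p,0)$ at time $t$. The blow-downs of the flow at $p_t$, its asymptotic shrinkers, are covered by $\R^k\times N$ with $N$ a compact symmetric space (see Section 2). Theorem \ref{main} will follow from a distance estimate.

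\begin{theo}\label{dist}
Let $(M,g(t))$ be a $\kappa$-solution. Assume one of the following.
\begin{enumerate}
\item[(a)] $M$ is compact, $\Sigma=M$, and $k\ge1$.
\item[(b)] $g(t)$ is the flow of a steady gradient soliton with $R=O(\log\rho/\rho)$, $\Sigma$ is a regular level set of $f$, and $k\ge2$.
\end{enumerate}
Then
\[
\limsup_{t\to-\infty}\ \max_{x\in\Sigma}\frac{d_{g(t)}(x,p_t)}{\sqrt{|t|\log|t|}}\ge2 .
\]
\end{theo}

The proof of Theorem \ref{DZ} uses Ni's classification of compact Type I $\kappa$-solutions \cite{Ni}. Case (a) improves that result by the same logarithm.

\begin{theo}\label{compact}
A compact $\kappa$-solution is locally symmetric if
\[
\limsup_{t\to-\infty}\frac{|t|}{\log|t|}\max_MR(\cdot,t)<1 .
\]
\end{theo}

The value $1$ is attained by Perelman's ancient solution on $\mathbb S^n$ for every $n\ge3$ \cite{ABDS,BDNS}.

The logarithm comes from a neutral mode that obeys a Riccati equation. This mechanism is known under symmetry \cite{ABDS,MMS,Xi}, and Bamler and Lai \cite{BL} established it without symmetry when $N$ is a round sphere. We do not use these results, since here $N$ may be any compact symmetric space, which can have several factors and neutral modes of its own. We work directly with the curvature tensor, and remove the extra modes by a quantitative form of Hamilton's strong maximum principle \cite{Ha}. The resulting estimate is then carried from distance $\sqrt{|t|}$ to distance $\sqrt{|t|\log|t|}$. For this we adapt Vel\'azquez's use of Gaussian norms with moving centers \cite{Ve} to conjugate heat kernels.

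Section 2 collects known facts. In Section 3 we estimate the deviation of the curvature from that of $\R^k\times N$. Theorem \ref{dist} is proved in Sections 4 and 5, and Theorems \ref{main} and \ref{compact} are deduced in Section 6.

\section{Previous results}

Let $(M,g(t))$ be a $\kappa$-solution. For $s<t\le0$, let $\nu_{y,t;s}$ and $\ell_{y,t}(\cdot,s)$ be the conjugate heat kernel measure and the reduced distance based at $(y,t)$. Put $\nu_s=\nu_{p,0;s}$. We use the following facts.

\smallskip
\noindent\textbf{(P1)} $|\nabla^i\Rm|\le C(i,n,\kappa)R^{1+i/2}$ for all $i\ge0$. Pointed $\kappa$-solutions with $R=1$ at the base point subconverge smoothly to a complete $\kappa$-noncollapsed ancient flow with $\Rm\ge0$. See \cite[\S11]{Pe} and \cite[Chapter 20]{Ch}.

\smallskip
\noindent\textbf{(P2)} The function $\ell=\ell_{y,t}(\cdot,s)$ satisfies $\min\ell\le n/2$ and $|\nabla\ell|^2+R\le C\ell/(t-s)$. The density of $\nu_{y,t;s}$ is at least $(4\pi(t-s))^{-n/2}e^{-\ell}$. See \cite[\S\S7, 9]{Pe}.

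\smallskip
\noindent\textbf{(P3)} If $|t|R$ is bounded, the flow is locally symmetric \cite{Li,LR}.

\smallskip
\noindent\textbf{(P4)} For $T_j\to\infty$, the flows $(M,T_j^{-1}g(T_jt),p_{-T_j})$, $t<0$, subconverge smoothly to a nonflat gradient shrinker, and $\nu_{T_jt}$ converges to its weighted probability measure \cite[\S11.2]{Pe}, \cite{CMZ}. By \cite{MW,LN}, the shrinker is a finite quotient of
\[
X=\R^k\times N,\qquad dx^2+|t|g_N ,
\]
where $N$ is a simply connected compact symmetric space with $\Ric=\frac12g_N$. The measure lifts to a multiple of $e^{-|x|^2/4|t|}dx\,d\mathrm{vol}_N$.

\smallskip
There are finitely many such $X$ in each dimension. By (P4), for $t\ll0$ the same one models the flow at all times in $[2t,t]$. Hence $X$ does not depend on the sequence.

The heat operator $P_{s,t}\varphi(y)=\int\varphi\,d\nu_{y,t;s}$ satisfies $|\nabla P_{s,t}\varphi|\le P_{s,t}|\nabla\varphi|$. This has three standard consequences. First, the Wasserstein distance $W_1$ between two conjugate heat kernel measures is nondecreasing in time \cite{Ba}. Second, the log-Sobolev inequality of Hein and Naber \cite{HN} and Herbst's argument give, for $1$-Lipschitz $\varphi$ and $r\ge0$,
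\begin{equation}\label{conc}
\nu_{y,t;s}\Big(\varphi\ge\int\varphi\,d\nu_{y,t;s}+r\Big)\le e^{-r^2/4(t-s)} .
\end{equation}
Third, Wang's Harnack inequality \cite{Wa} holds for bounded $\varphi\ge0$:
\begin{equation}\label{wang}
(P_{s,t}\varphi)^2(y)\le P_{s,t}(\varphi^2)(y')\,e^{d_t^2(y,y')/2(t-s)} .
\end{equation}
Indeed, let $c:[s,t]\to M$ be a minimal $g(t)$-geodesic from $y'$ to $y$, and put $v=P_{s,r}\varphi$ and $\beta^2=P_{r,t}|\nabla v|^2/P_{r,t}v^2$. The $r$-derivative of $\log P_{r,t}v^2(c(r))$ is at most $-2\beta^2+2\beta|\dot c|\le|\dot c|^2/2$.

\begin{lem}\label{W1}
For $x\in M$,
\[
\int d_s(x,\cdot)\,d\nu_{y,t;s}\le\sqrt{t-s}\,\Big(2\sqrt{\ell_{y,t}(x,s)}+C(n,\kappa)\Big).
\]
\end{lem}

\begin{proof}
Scale so that $t-s=1$, and put $r=(1+\ell(x))^{-1/2}$. By (P2), $\ell\le\ell(x)+C$ and $R\le Cr^{-2}$ on $B(x,r)$. Noncollapsing gives $\nu_{y,t;s}(B(x,r))\ge cr^ne^{-\ell(x)}$. If the integral $m$ in the lemma exceeds $r$, then \eqref{conc} with $\varphi=-d_s(x,\cdot)$ bounds this measure above by $e^{-(m-r)^2/4}$. The lemma follows by comparing the two bounds.
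\end{proof}

We call a minimum point $z$ of $\ell_{y,t}(\cdot,s)$ a \emph{center} of $\nu_{y,t;s}$. Lemma \ref{W1} and \eqref{conc} give
\begin{equation}\label{tail}
\int e^{d_s^2(z,\cdot)/8(t-s)}\,d\nu_{y,t;s}\le C .
\end{equation}

A steady soliton will be normalized by $R+|\nabla f|^2=1$. Its flow is $g(t)=\phi_t^*g$, where $\phi_t$ is generated by $-\nabla f$, and we write $f_t=f\circ\phi_t$. Part (1) of the next lemma is essentially \cite[Lemma 5.1]{DZ}.

\begin{lem}\label{steady}
Suppose the $\kappa$-solution is a steady soliton with $R\to0$ at infinity.
\begin{enumerate}
\item[(1)] $\max R=1$ and $f/\rho\to1$. Each regular level set $\Sigma$ is compact and connected, and $\rho(\phi_t(x))/|t|\to1$ uniformly for $x\in\Sigma$ as $t\to-\infty$.
\item[(2)] In {\rm(P4)}, the functions $T_j^{-1/2}(f_{-T_j}-T_j)$ subconverge smoothly to the coordinate $x_k$, after a rotation of $\R^k$.
\end{enumerate}
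\end{lem}

\begin{proof}
(1) $R$ is positive and nondecreasing along $\phi_t$. So forward orbits stay in compact sets and accumulate at critical points of $f$. The convex function $f$ thus has the nonempty compact minimum set $\{R=1\}$, and is proper. The two limits follow from $|\nabla f|\to1$ by integrating along gradient lines. The components of $\Sigma$ correspond to the ends of $M$. There is one end by the splitting theorem, as $R>0$ and $R\to0$.

(2) In the rescaled metrics the gradients tend to unit length and the Hessians tend to zero. Also $f_t+t$ solves the heat equation, so $\int(f_t+t)\,d\nu_t=f(p)$. By \eqref{tail}, the limit is an affine function with unit gradient and mean zero.
\end{proof}

\section{Curvature estimate near the asymptotic shrinker}

In Sections 3 and 4 we use the time $\tau=-\log|t|\in\R$ and the metrics $|t|^{-1}g(t)$, and we index measures and centers by $\tau$. We write $\Box=\partial_\tau-\Delta$, acting on tensors through Uhlenbeck's evolving orthonormal frames.

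Sectional curvatures are $R_{abab}$, and $\Lambda^2\R^n=\mathfrak{so}(n)$ has the orthonormal basis $e_a\wedge e_b$, $a<b$. An endomorphism $A$ acts on a tensor $T$ by $A\cdot T=\sum T(\dots,A\,\cdot,\dots)$. For an algebraic curvature tensor $B$, put
\begin{equation}\label{star}
(B\star T)_{a_1\dots a_m}=2\sum_{i<j}B_{a_ipa_jq}T_{\dots p\dots q\dots},
\end{equation}
with $p,q$ in the slots $i,j$. Equivalently,
\begin{equation}\label{weitz}
B\star T=\Ric(B)\cdot T-K_BT,\qquad K_BT=-\sum_{\xi,\zeta}B(\xi,\zeta)\,\xi\cdot(\zeta\cdot T),
\end{equation}
where $\xi,\zeta$ run over an orthonormal basis of $\Lambda^2\R^n$. Note that $K_B\ge0$ if $B\ge0$. If $T$ is also a curvature tensor, the first Bianchi identity gives $B\star T=T\star B$ and
\begin{equation}\label{BB}
\tfrac12(B\star B)_{abcd}=B_{abpq}B_{cdpq}+2B_{apcq}B_{bpdq}-2B_{apdq}B_{bpcq}.
\end{equation}
As an operator on $\Lambda^2$ this is $2(B^2+B\#B)$, in the notation of \cite{BW}. With $\cR(B)=\frac12B\star B-B$, we have
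\begin{equation}\label{evol}
\Box\Rm=\cR(\Rm),\qquad \Box\nabla\Rm=\Rm\star\nabla\Rm-\tfrac32\nabla\Rm .
\end{equation}
The second equation follows from the first. Indeed, under Ricci flow the commutator of the heat operator with $\nabla_c$ is $2\sum_jR_{cpa_jq}\nabla_pT_{\dots q\dots}$, and these are the terms of \eqref{star} that involve the derivative slot.

Let $\bR$ be the curvature tensor of $X$ at $t=-1$, and let $N=\prod N_\alpha$ be the de Rham decomposition. Write $TX=H\oplus V$ with $H=\R^k$ and $V=\bigoplus V_\alpha$, and put $m_\alpha=\dim V_\alpha$. In components of tensors on $X$, the indices $i,j$ refer to $H$ and $a,b,c,d$ to $V$. The image of $\bR=\sum\bR_\alpha$ is the holonomy algebra $\fh=\bigoplus\fh_\alpha$, and $\fh\cdot\bR=0$. With $\fn=\Lambda^2V\ominus\fh$,
\[
\ker\bR=\Lambda^2H\oplus(H\wedge V)\oplus\fn .
\]
Let $K=K_{\bR}$. It is nonnegative, and its kernel consists of the $\fh$-invariant tensors. Denote by $B^{(r)}$ the part of $B$ with exactly $r$ indices in $H$. By \eqref{weitz}, the linearization $\cL B=\bR\star B-B$ of $\cR$ is
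\begin{equation}\label{L}
\cL B^{(r)}=\big(1-\tfrac r2-K\big)B^{(r)} .
\end{equation}
So $\cL$ is symmetric and $\cL\le1$. Since $\cR$ vanishes on the orbit $\cO=O(n)\bR$, the operator $\cL$ kills the tangent space $((H\wedge V)\oplus\fn)\cdot\bR$ of $\cO$ and preserves the normal space. We write $B^\perp$ for the normal part of $B$.

Fix a small $\delta_0>0$. Where $\Rm$ is within $3\delta_0$ of $\cO$, let $\Rm_*\in\cO$ be the nearest point, and put
\[
D=\Rm-\Rm_*,\qquad G=(|D|^2+|\nabla\Rm|^2)^{1/2}.
\]
Choose a smooth concave function $\psi$ with $\psi(s)=s$ for $s\le\delta_0$ and $\psi$ constant for $s\ge2\delta_0$. Define $U=\psi(G)$, extended by that constant to all of $M$. Let $\chi=\chi(G)\ge0$ be a smooth cutoff equal to $1$ for $G\le\delta_0$ and to $0$ for $G\ge2\delta_0$. Finally, put
\[
E(\tau)=\|U\|_{L^2(\nu_\tau)} .
\]
By (P4), $E(\tau)\to0$ as $\tau\to-\infty$.

\begin{lem}\label{sub}
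$\Box U\le U+CU^2$ weakly on $M\times\R$. In particular $\Box U\le CU$.
\end{lem}

\begin{proof}
The Hessian of $\operatorname{dist}^2(\cdot,\cO)$ at $\Rm$ is $B\mapsto2|B^\perp|^2+O(|D||B|^2)$. Also $\Ric\le\frac12+C|D|$ and $K_{\Rm}\ge0$. So \eqref{weitz}, \eqref{evol} and $\cL\le1$ give
\begin{align*}
\Box|D|^2&\le2|D|^2-2|(\nabla\Rm)^\perp|^2+CG^3,\\
\Box|\nabla\Rm|^2&\le2\big(\tfrac52-\tfrac32\big)|\nabla\Rm|^2-2|\nabla^2\Rm|^2+CG^3 .
\end{align*}
Since $|\nabla G|^2\le|(\nabla\Rm)^\perp|^2+|\nabla^2\Rm|^2$, we get $\Box G\le G+CG^2$. This proves the lemma where $G\le\delta_0$. Where $\delta_0\le G\le2\delta_0$, all derivatives of $\Rm$ are bounded by (P1), so $\Box U\le C\le C\delta_0^{-2}U^2$. Elsewhere $U$ is constant.
\end{proof}

Because this inequality holds on all of $M$, no separate estimate for the size of the almost symmetric region is needed.

\begin{lem}\label{point}
Let $\mu$ be a conjugate heat kernel measure and $z$ a center of $\mu_\tau$. Then
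\[
U(\cdot,\tau)\le C\|U\|_{L^2(\mu_{\tau-4})}\,e^{d^2(z,\cdot)/100},\qquad
\|U\|_{L^4(\mu_\tau)}\le C\|U\|_{L^2(\mu_{\tau-4})}.
\]
\end{lem}

\begin{proof}
Let $P$ be the heat operator from time $\tau-4$ to time $\tau$. Lemma \ref{sub} gives $U(\cdot,\tau)\le CPU$. We have $\int P(U^2)\,d\mu_\tau=\|U\|^2_{L^2(\mu_{\tau-4})}$. By \eqref{tail}, $P(U^2)$ is at most twice this number at some $y'\in B(z,C)$. Now apply \eqref{wang}, whose exponent here is $d^2(y,y')/2(e^4-1)$. The second estimate follows from the first and \eqref{tail}.
\end{proof}

The next lemma is the analogue of Vel\'azquez's estimate \cite{Ve}.

\begin{lem}\label{prop}
Suppose $E\le\ep$ on $[\tau_0-8,\tau_0]$. Let $\mu$ be the conjugate heat kernel measure based at $(y,\tau_1)$, where $\tau_1\ge\tau_0$, and suppose $W_1(\mu_{\tau_0},\nu_{\tau_0})\le L$. Then
\[
\|U\|_{L^2(\mu_\tau)}\le C(L)\,\ep\, e^{\tau-\tau_0},\qquad\tau_0\le\tau\le\tau_1 .
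\]
In particular $U(y,\tau_1)\le C(L)\ep e^{\tau_1-\tau_0}$.
\end{lem}

\begin{proof}
Take $\tau_0=0$ and put $v(\tau)=e^{-\tau}\|U\|_{L^2(\mu_\tau)}$. For $\tau\in[-4,0]$, monotonicity of $W_1$ gives $\int d(p_\tau,\cdot)\,d\mu_\tau\le L+C$. Lemma \ref{point} for $\nu$ and \eqref{conc} for $\mu$ then give $v\le C_1\ep$ on $[-4,0]$, with $C_1=C_1(L)$. For $\tau\ge0$, Lemma \ref{sub} yields
\[
\frac d{d\tau}\|U\|_{L^2(\mu_\tau)}\le\|U\|_{L^2(\mu_\tau)}+C\|U\|^2_{L^4(\mu_\tau)} .
\]
By Lemma \ref{point} for $\mu$, it follows that $v'(\tau)\le C_2e^\tau v(\tau-4)^2$. Hence $v\le2C_1\ep$ as long as $4C_1C_2\ep e^\tau\le1$. After that time the assertion holds because $U$ is bounded.
\end{proof}

We now linearize. Let $\gamma$ be the probability measure on $X$ proportional to $e^{-|x|^2/4}dx\,d\mathrm{vol}_N$, and let $\Delta_\gamma=\Delta-\frac12x\cdot\nabla_x$. The operator $\Delta_\gamma+\cL$ has discrete spectrum on $L^2(\gamma)$. Fix $\delta\in(0,1)$ smaller than the modulus of every nonzero eigenvalue, and put
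\[
F(\tau)^2=\int_\R e^{-\delta|s|}E(\tau+s)^2\,ds .
\]
Then $F\to0$ as $\tau\to-\infty$. Since $E'\le CE$, and $E$ is a positive constant for large $\tau$,
\begin{equation}\label{F}
E(\tau+s)\le Ce^{\delta|s|/2}F(\tau),\qquad F(\tau)\ge ce^{-\delta|\tau|/2}.
\end{equation}

Let $\tau_j\to-\infty$ and $F_j=F(\tau_j)$. Using (P4), pull back $D/F_j$ and $\nabla\Rm/F_j$ at time $\tau_j+s$ to $X$, where $x$ now denotes the rescaled coordinate. By Lemma \ref{point} and \eqref{F} they are locally bounded. So are their derivatives, by interior estimates for the second equation in \eqref{evol}. A subsequence therefore converges locally smoothly on $X\times\R$ to tensors $\bD$ and $\bS$, which are bounded by $Ce^{\delta|s|/2+|x|^2/50}$. We call $(\bD,\bS)$ a \emph{linearized limit}.

\begin{lem}\label{limit}
$\bD$ is normal to $\cO$, independent of $s$, nonnegative on $\ker\bR$, and satisfies $(\Delta_\gamma+\cL)\bD=0$. The tensor $\bS$ satisfies the second Bianchi identity, and
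\[
\bS_p=\nabla_p\bD+\Theta_p\cdot\bR\quad\text{for some }\Theta_p\in(H\wedge V)\oplus\fn .
\]
\end{lem}

\begin{proof}
$D$ is a smooth equivariant function of $\Rm$, and its differential along $\cO$ is the normal projection. Hence $\nabla\bD=\bS^\perp$ and $\partial_s\bD=(\Delta_\gamma+\cL)\bD$. The growth bound in $s$ excludes all nonzero eigenvalues. Nonnegativity holds because $D=\Rm\ge0$ as quadratic forms on $\ker\Rm_*$. The Bianchi identity passes to the limit.
\end{proof}

Let $\Phi$ be a smooth $O(n)$-invariant function near $\cO$ with $\Phi|_\cO=0$ and $d\Phi_{\bR}\circ\cL=\sigma\,d\Phi_{\bR}$ for a constant $\sigma$. For normal $B$, the function
\[
d\Phi_{\bR+B}\big(\cR(\bR+B)\big)-\sigma\Phi(\bR+B)
\]
is then $O(|B|^2)$. Let $\cQ_\Phi(B)$ be its quadratic part, and put
\[
I_\Phi(\tau)=\Big(\frac d{d\tau}-\sigma\Big)\int\chi\,\Phi(\Rm)\,d\nu_\tau .
\]

\begin{lem}\label{second}
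$|I_\Phi|\le CE^2$. For every linearized limit and every $s$,
\[
F_j^{-2}I_\Phi(\tau_j+s)\to\int_X\Big(\cQ_\Phi(\bD)-\sum_pd^2\Phi_{\bR}(\bS_p,\bS_p)\Big)d\gamma .
\]
\end{lem}

\begin{proof}
We have $I_\Phi=\int(\Box-\sigma)(\chi\Phi)\,d\nu_\tau$. Where $U<\delta_0$, the chain rule shows that the integrand is $\cQ_\Phi(D)-d^2\Phi_{\Rm_*}(\nabla\Rm,\nabla\Rm)+O(U^3)$. Elsewhere it is bounded by (P1), hence is $O(U^3)$. By Lemma \ref{point}, $U/F_j$ is bounded in $L^4(\nu_{\tau_j+s})$, so we may pass to the limit.
\end{proof}

\section{Proof of Theorem \ref{dist}-I}

In this section we determine the linearized limits and bound their size. Let $\cG$ be the identity component of the isometry group of $N$. The first lemma is a quantitative form of Cartan's theorem; compare \cite{Ka}.

\begin{lem}\label{cartan}
For each ball $\Omega\subset\R^k$ there is a symmetric $2$-tensor $h$ on $\Omega\times N$ such that $\bD$ and $\bS|_{s=0}$ are the linearizations of $D$ and $\nabla\Rm$ at the metric $g_X=dx^2+g_N$ in the direction $h$.
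\end{lem}

\begin{proof}
Let $g_j\to g_X$ be the pulled back metrics at time $\tau_j$. For them, $D$ and all $\nabla^i\Rm$, $i\ge1$, are $O(F_j)$ on compact sets. It is enough to find embeddings of $\Omega\times N$, tending to the inclusion, that pull $g_j$ back to $g_X+O(F_j)$ in every $C^l$ norm.

Cover $\overline\Omega\times N$ by finitely many small convex balls. At the center of each, choose a linear isometry $\iota$ from $g_X$ to $g_j$ that tends to the identity and takes $\bR$ to $\Rm_*$. By the Jacobi equation, the chart $\exp^{g_j}\circ\,\iota\circ(\exp^{g_X})^{-1}$ pulls $g_j$ back to $g_X+O(F_j)$. Each transition map therefore preserves $g_X$ and $\bR$ up to $O(F_j)$. By Cartan's theorem it is $O(F_j)$-close to an isometry of $X$ near the identity.

These isometries satisfy the cocycle condition up to $O(F_j)$. Composing the charts with isometries, we make them trivial along a maximal tree in the nerve of the cover. Since $\overline\Omega\times N$ is simply connected, all of them are then $\mathrm{id}+O(F_j)$. Gluing the charts by the center of mass gives the embeddings.
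\end{proof}

The average of $h$ over $\cG$ has the form $h_{ij}(x)dx^idx^j+2\sum u_\alpha(x)g_{N_\alpha}$, which is a variation through warped products. The linearizations are $\cG$-equivariant. So the $\cG$-averages of $\bD$ and of $\Theta|_{s=0}$ satisfy, for $a\in V_\alpha$,
\begin{equation}\label{warp}
\overline\bD{}^{(0)}=-2\sum_\beta u_\beta\bR_\beta,\qquad
\overline\bD_{iajb}=-\partial_i\partial_ju_\alpha\,\delta_{ab},\qquad
\overline\Theta_ae_i=\pm\partial_iu_\alpha\,e_a .
\end{equation}

\begin{prop}\label{class}
For every linearized limit there are constant symmetric $k\times k$ matrices $Q^\alpha\ge0$, with $\tr(Q^\alpha Q^\beta)=0$ for $\alpha\ne\beta$, such that $\bD=\bD^{(0)}+\bD^{(2)}$ and
\begin{equation}\label{form}
\bD_{iajb}=Q^\alpha_{ij}\delta_{ab}\ \ (a\in V_\alpha),\qquad
\bD^{(0)}=-2\sum u_\alpha\bR_\alpha ,
\end{equation}
where $u_\alpha=\tr Q^\alpha-\frac12Q^\alpha(x,x)$. At $s=0$ we may take $\Theta_p\in H\wedge V$, and its part $\Theta_p^\alpha$ in $H\wedge V_\alpha$ satisfies
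\begin{equation}\label{jensen}
\int|\Theta^\alpha|^2d\gamma\ge2m_\alpha|Q^\alpha|^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: components with an index in $H$.}
By \eqref{L}, $\bD^{(3)}=\bD^{(4)}=0$ and $\bD^{(2)}$ is parallel. So $\bD^{(2)}$ equals its average, and \eqref{warp} gives the first formula in \eqref{form}. By Lemma \ref{limit}, $Q^\alpha\ge0$.

The trace $\tr_\fn\bD$ is nonnegative and is annihilated by $\Delta_\gamma+1$, so it vanishes. Since $\bD\ge0$ on $\ker\bR$, we get $\bD(\fn,\ker\bR)=0$. Thus the restriction $\bD_0$ of $\bD$ to $\ker\bR\times\ker\bR$ is parallel and supported on $H\wedge V$.

For $r=0,1$, the tensor $\bD^{(r)}$ vanishes on $\ker\bR\times\ker\bR$. Hence the only terms of $K_{\bD^{(r)}}\bR$ are multiples of $\xi\cdot(\zeta\cdot\bR)=\pm[\xi,\zeta]\cdot\bR$ with $\xi\in\fh$, and these are tangent to $\cO$. Using $\bR\star\bD^{(r)}=\bD^{(r)}\star\bR$ and \eqref{weitz}, we obtain
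\begin{equation}\label{ricdet}
(1-\Delta_\gamma)\bD^{(r)}=\big(\Ric(\bD^{(r)})\cdot\bR\big)^\perp,\qquad r=0,1 .
\end{equation}
The endomorphism $\Ric(\bD^{(1)})$ exchanges $H$ and $V$. It acts on $\bR$ in the same way as the skew endomorphism with the same $H\to V$ block. So the right side vanishes for $r=1$, and $\bD^{(1)}=0$.

\smallskip
\emph{Step 2: the holonomy is preserved to first order.}
For $B$ near $\cO$, let $\Pi$ be the spectral projection of $B:\Lambda^2\to\Lambda^2$ onto its eigenvalues near $0$. Put $B_0=B\Pi$ and $B_1=B-B_0\ge0$. Let $\Pi_V$ be the projection onto $\Lambda^2V$, with $V$ determined by the nearest point of $\cO$. Define
\[
Z=\Pi\,\Pi_V\Pi\ge0,\qquad w(B)=\langle B,Z\rangle=\tr(B_0\Pi_V).
\]
Then $w(B)\ge0$ for $B\ge0$, and $dw_{\bR}=\tr_\fn$. By \eqref{L}, Lemma \ref{second} applies to $w$ with $\sigma=1$. We compute its two terms.

By Step 1, $\bS_p$ vanishes on $\ker\bR\times\ker\bR$. Second order perturbation theory for the eigenvalue $0$ then gives
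\begin{equation}\label{w1}
-d^2w_{\bR}(\bS_p,\bS_p)=2\sum_{\omega}\big\langle(\bR|_\fh)^{-1}\bS_p\omega,\bS_p\omega\big\rangle\ge0,
\end{equation}
where $\omega$ runs over an orthonormal basis of $\fn$.

Next take $B=\bR+\ep\bD$, and let a dot denote the derivative in the direction $\cR(B)=\ep\cL\bD+O(\ep^2)$. We have $B_0=\ep\bD_0+O(\ep^2)$, so $\Pi_VB_0=O(\ep^2)$. Also $\dot\Pi=O(\ep)$, and $\dot\Pi_V=O(\ep^2)$ because $\cL\bD$ is normal. Therefore $\dot w=\langle\cR(B),Z\rangle+O(\ep^3)$.

Recall that for symmetric operators with eigenbases $\xi,\zeta$ and eigenvalues $a_\xi,a'_\zeta$,
\[
A\#A'=\tfrac12\sum a_\xi a'_\zeta\,[\xi,\zeta]\otimes[\xi,\zeta],
\]
and that $\langle A\#A',A''\rangle$ is symmetric in its three arguments. Discarding the nonnegative operators $B^2$ and $B_1\#B_1$, we find
\[
\dot w-w\ge2\langle B_0\#B_0,Z\rangle+\langle B_0,\Xi\rangle+O(\ep^3),\qquad\Xi=4B_1\#Z-2Z .
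\]
At $\ep=0$, $Z$ is the projection $\Pi_\fn$ onto $\fn$. Since $\fh$ preserves $\fn$, we have $2\bR\#\Pi_\fn=K\Pi_\fn$, and $K=1$ on $\fn$ by \eqref{weitz}. So $\Xi=O(\ep)$. Moreover, $B_1$ and $Z$ are sums of squares of elements of $\Lambda^2V+O(\ep)$, and $\Lambda^2V$ is a subalgebra. Hence $\Xi=O(\ep^2)$ on $(H\wedge V)\times(H\wedge V)$, and $\langle B_0,\Xi\rangle=O(\ep^3)$. Since $V_\alpha\wedge V_\beta\subset\fn$ for $\alpha\neq\beta$, we conclude that
\begin{equation}\label{w2}
\cQ_w(\bD)\ge2\tr_\fn(\bD_0\#\bD_0)\ge2\sum_{\alpha<\beta}m_\alpha m_\beta\tr(Q^\alpha Q^\beta)\ge0 .
\end{equation}

On the other hand, $\int\chi w\,d\nu_\tau$ is bounded and nonnegative on $\R$, so
\[
\int_0^\infty e^{-s}I_w(\tau_j+s)\,ds=-\int\chi w\,d\nu_{\tau_j}\le0 .
\]
Divide by $F_j^2$. By \eqref{F} and $\delta<1$, dominated convergence applies. It shows that \eqref{w1} and \eqref{w2} vanish for all $s\ge0$. Thus $\tr(Q^\alpha Q^\beta)=0$ for $\alpha\ne\beta$, and at $s=0$ the tensor $\bS_p^{(0)}$ lies in the space $\cK(\fh)=\bigoplus\cK(\fh_\alpha)$ of curvature tensors with values in $\fh$.

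The space $\cK(\fh)$ is normal to $\cO$, because $\fn\cdot\bR$ vanishes on $\fh\times\fh$. So we may take $\Theta_p\in H\wedge V$, and
\begin{equation}\label{hol}
\nabla_p\bD^{(0)}=\bS^{(0)}_p\in\bigoplus\cK(\fh_\alpha).
\end{equation}

\smallskip
\emph{Step 3: $\eta=\Ric(\bD^{(0)})$ is parallel along $N$.}
By \eqref{hol}, only the diagonal blocks $\eta_\alpha=\eta|_{V_\alpha}$ can vary. By the second Bianchi identity, $\eta_\alpha$ is parallel along $N_\beta$ for $\beta\ne\alpha$, and
\begin{equation}\label{div}
2\operatorname{div}\eta_\alpha=d\tr\eta_\alpha\quad\text{on each copy of }N_\alpha .
\end{equation}
By \eqref{L}, $(\Delta_\gamma+1-K)\eta_\alpha=0$. There are three cases.

(i) \emph{$N_\alpha$ is neither a sphere nor a complex projective space.} Then every element of $\cK(\fh_\alpha)$ is Einstein. In rank at least two, it is $\fh_\alpha$-invariant by Simons' theorem on nontransitive holonomy systems \cite{Si}. For $\mathfrak{sp}(d)\oplus\mathfrak{sp}(1)$, $d\ge2$, and for $\mathfrak{spin}(9)$, the statement is due to Berger and Alekseevskii; see \cite{Sa}. So $\nabla_p\eta_\alpha$ is a multiple of the metric. As $m_\alpha\ge3$, \eqref{div} shows that it vanishes along $N_\alpha$.

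(ii) \emph{$N_\alpha=\mathbb S^m$ with $m\ge3$.} On traceless symmetric $2$-tensors, $K=m/(m-1)>1$. So $\eta_\alpha$ is a multiple of the metric, and \eqref{div} applies again.

(iii) \emph{$N_\alpha=\mathbb{CP}^d$ with $d\ge1$.} The first positive eigenvalue of $-\Delta$ on $N_\alpha$ is $1$. Hence $\tr\eta_\alpha$ is a function of $x$ plus a function $\varphi$ on $N_\alpha$ with $\Delta\varphi=-\varphi$. The Hessian of $\varphi$ is invariant under the complex structure $J$. We show that $\varphi=0$ by an identity of Kazdan--Warner type \cite{KW}.

Restrict the tensor $h$ of Lemma \ref{cartan} to a copy of $N_\alpha$, which is totally geodesic. With all indices in $V_\alpha$, the variation formula for the curvature gives
\begin{align*}
\bD_{abab}&=\nabla_a\nabla_bh_{ab}-\Delta\tr h-\tfrac12\tr h,\\
\tfrac12J_{ab}J_{cd}\bD_{abcd}&=-J_{ab}J_{cd}\nabla_a\nabla_ch_{bd}-\tfrac12\tr h .
\end{align*}
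Here we used that both contractions vanish on the tangent space of $\cO$. The terms of order zero are multiples of $\tr h$ by $U(d)$-invariance, and are found by taking $h=g_{N_\alpha}$. The two contractions agree on K\"ahler curvature tensors. So by \eqref{hol} each left side is $\varphi$ plus a constant. Multiplying their sum by $\varphi$ and integrating, we get
\[
2\int_{N_\alpha}\varphi^2=\int_{N_\alpha}\big\langle h,\ \nabla^2\varphi-\nabla^2\varphi(J\cdot,J\cdot)-(\Delta\varphi+\varphi)g_{N_\alpha}\big\rangle=0 .
\]
Now the $2$-form $\bD(J)$ on $N_\alpha$ is closed by the Bianchi identity. Its covariant derivative is a nonzero constant times $\nabla\eta_\alpha(J\cdot,\cdot)$, so it is coclosed by \eqref{div}. Hence it is a multiple of the K\"ahler form, and $\eta_\alpha$ is parallel along $N_\alpha$.

\smallskip
\emph{Step 4: conclusion.}
By Step 3, $\eta$ is $\cG$-invariant. By \eqref{ricdet}, so is $\bD^{(0)}$. Thus $\bD$ is given by \eqref{warp}, with $\nabla^2u_\alpha=-Q^\alpha$ and $(\Delta_\gamma+1)u_\alpha=0$. These two equations determine $u_\alpha$. Finally, Jensen's inequality gives
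\[
\int|\Theta^\alpha|^2d\gamma\ge\int|\overline\Theta{}^\alpha|^2d\gamma\ge m_\alpha\int|Q^\alpha x|^2d\gamma=2m_\alpha|Q^\alpha|^2 .\qedhere
\]
\end{proof}

Put $Q=\sum Q^\alpha$, so that $|Q|^2=\sum|Q^\alpha|^2$. Let $k'=k$ in case (a) of Theorem \ref{dist} and $k'=k-1$ in case (b). In both cases $k'\ge1$.

\begin{lem}\label{rank}
In case {\rm(b)}, $Qe_k=0$, where $e_k=\nabla x_k$ is given by Lemma \ref{steady}. Hence in both cases $|Q|^2\ge(\tr Q)^2/k'$.
\end{lem}

\begin{proof}
Before rescaling, $2\Ric(\nabla f,\nabla f)=\partial_tR\le CR^2$. So on compact sets the rescaled Ricci curvature in the unit direction of $\nabla f$ is $O(e^{\tau_j})$, which is $o(F_j)$ by \eqref{F}. The same bound holds for the part of $\Ric$ belonging to its $k$ lowest eigenvalues. That part, divided by $F_j$, converges to $\Ric(\bD)|_H=\sum m_\alpha Q^\alpha$. Hence $Q^\alpha(e_k,e_k)=0$ for all $\alpha$.
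\end{proof}

\begin{prop}\label{size}
There is a sequence $\tau_j\to-\infty$ with $F(\tau_j)\le C/|\tau_j|$ such that $|\tau_j|D(\tau_j+s)$ converges locally smoothly to a tensor of the form \eqref{form} with $\tr Q\le k'/4$.
\end{prop}

\begin{proof}
For $B$ near $\cO$, define
\[
q(B)=\sum_\alpha\frac1{m_\alpha}\sum_{i\in H,\ a\in V_\alpha}B_{iaia},
\]
using the splitting determined by the nearest point of $\cO$. This function is linear on each normal space, and nonnegative for $B\ge0$. By \eqref{L}, Lemma \ref{second} applies with $\sigma=0$. From \eqref{BB} and \eqref{form},
\[
\cQ_q(\bD)=dq_{\bR}\big(\tfrac12\bD\star\bD\big)=\sum_\alpha\big(2|Q^\alpha|^2-2u_\alpha\tr Q^\alpha\big).
\]
Next, $q$ is linear in $\ep$ along the curve $e^{\ep\Theta_p}(\bR+\ep\nabla_p\bD)$, whose initial velocity is $\bS_p$. So at $s=0$,
\[
-d^2q_{\bR}(\bS_p,\bS_p)=dq_{\bR}\big(\Theta_p\cdot\Theta_p\cdot\bR+2\Theta_p\cdot\nabla_p\bD\big)=\sum_\alpha\frac{|\Theta_p^\alpha|^2}{m_\alpha}.
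\]
Here we used $(\Theta_p\cdot\Theta_p\cdot\bR)_{iaia}=2\bR(\Theta_pe_i,e_a,\Theta_pe_i,e_a)$, and that $\Theta_p\cdot\nabla_p\bD$ has only one index in $H$.

Let $a(\tau)=\int\chi q\,d\nu_\tau$, so that $0\le a\le CE$. For every linearized limit we have $a(\tau_j)/F_j\to\tr Q$ and $E(\tau_j)^2/F_j^2\to\int(|\bD|^2+|\bS|^2)\,d\gamma$. Since $\int u_\alpha\,d\gamma=0$, we also have
\[
\frac{a'(\tau_j)}{F_j^2}\to\sum_\alpha\Big(2|Q^\alpha|^2+\frac1{m_\alpha}\int|\Theta^\alpha|^2d\gamma\Big).
\]
By Proposition \ref{class}, the right side is at least $c\int(|\bD|^2+|\bS|^2)\,d\gamma$, and it is at least $4|Q|^2$. Every sequence $\tau_j\to-\infty$ has a subsequence with a linearized limit. So, by Lemma \ref{rank}, as $\tau\to-\infty$,
\begin{equation}\label{ode}
a'\ge cE^2-o(F^2),\qquad a'\ge\frac4{k'}a^2-o(F^2).
\end{equation}

The definition of $F$ gives $\delta^2F^2=2\delta E^2+(F^2)''$ and $|(F^2)'|\le\delta F^2$. With the first inequality in \eqref{ode}, we get for $\tau'<\tau\ll0$
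\[
\int_{\tau'}^\tau F^2\le C\big(a(\tau)+F(\tau)^2+F(\tau')^2\big)+\frac12\int_{\tau'}^\tau F^2 .
\]
Hence $\mathcal J(\tau)=\int_{-\infty}^\tau F^2$ is at most $CF(\tau)$. This means $\mathcal J'\ge c\mathcal J^2$, so
\begin{equation}\label{J}
\mathcal J(\tau)\le C/|\tau|\quad\text{for }\tau\ll0 .
\end{equation}

We claim that $\limsup_{\tau\to-\infty}|\tau|a(\tau)\le k'/4$. Otherwise there are $\theta>0$ and arbitrarily negative $\tau$ with $|\tau|a(\tau)\ge(1+2\theta)k'/4$. By \eqref{J}, the error in \eqref{ode} has integral $o(1/|\tau|)$ over $[\tau,\theta\tau/(1+\theta)]$. So for $\tau'$ in this interval,
\[
a(\tau')\ge\frac{(1+\theta)k'}{4|\tau|}+\frac4{k'}\int_\tau^{\tau'}a^2 .
\]
The solution of the corresponding equation blows up at the right endpoint. This is impossible, since $a$ is bounded, and the claim follows.

By \eqref{J}, there are $\tau_j\to-\infty$ with $|\tau_j|F_j\le C$. Pass to a linearized limit for which $|\tau_j|F_j$ converges, and multiply it by $\lim|\tau_j|F_j$. The resulting tensor has $\tr Q=\lim|\tau_j|a(\tau_j)\le k'/4$.
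\end{proof}

\section{Proof of Theorem \ref{dist}-II}

We return to the ordinary time $t$. Take $\tau_j$ and $Q$ from Proposition \ref{size}, and put $T_j=e^{-\tau_j}$ and $\ep=\ep_j=1/\log T_j$. We work with the flows $g_j(t)=T_j^{-1}g(T_jt)$, which converge to a quotient of $(X,dx^2+|t|g_N)$. The scale invariant functions $U$ and $\chi$ keep their meaning. The rescaled coordinate of Section 4 is now $x/\sqrt{|t|}$.

Since $\tr Q\le k'/4$, there is a unit vector $e\in\R^k$, orthogonal to $e_k$ in case (b), with
\begin{equation}\label{e}
Q(e,e)\le\tfrac14 .
\end{equation}
We shall show that the curvature at a point over $e$ stays under control almost until time $-\ep/4$.

\begin{lem}
There are points $x_j\in\Sigma$ converging to the image of a point $(e,y)\in X$.
\end{lem}

\begin{proof}
This is clear in case (a). In case (b) we have $\partial_t(f_t+t)=R$ in the original flow. By Lemma \ref{steady}(1), $R=O(\log|t|/|t|)$ on $\Sigma$, so $f_t+t=O(\log^2|t|)$ there. Hence $T_j^{-1/2}(f_{-T_j}-T_j)\to0$ uniformly on $\Sigma$.

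The function $f_t$ increases along the gradient lines of $f$, and each nonconstant line meets $\Sigma$ once. So $\Sigma$ separates $\{f_t<\min_\Sigma f_t\}$ from $\{f_t>\max_\Sigma f_t\}$. By Lemma \ref{steady}(2), for every $\theta>0$ and large $j$, the image in $M$ of the segment from $(e-\theta e_k,y)$ to $(e+\theta e_k,y)$ crosses $\Sigma$.
\end{proof}

Fix $\theta>0$ and put $b=n(1+\theta)/\theta$. Let $t_j$ be the first time in $[-1,-(1+\theta)\ep/4]$ at which $|t|R(x_j,t)=b$, or the right endpoint if there is none. Note that $R(x_j,-1)\to(n-k)/2<b$.

For $-1\le s<t\le t_j$, the constant curve gives $\ell_{x_j,t}(x_j,s)\le b$. By Lemma \ref{W1} and \eqref{conc},
\begin{equation}\label{var}
\int d_s^2(x_j,\cdot)\,d\nu_{x_j,t;s}\le C|s| .
\end{equation}
Here and below, $C$ may depend on $\theta$ but not on $j$. It follows that $W_1(\nu_{z,t;-1},\nu_{-1})\le C$ whenever $d_t(z,x_j)\le1$. For such $z$, \eqref{F} and Lemma \ref{prop} give
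\begin{equation}\label{Ubound}
U(z,t)\le\frac{C\ep}{|t|},\qquad\|U\|_{L^2(\nu_{z,t;s})}\le\frac{C\ep}{|s|},\qquad-1\le s<t\le t_j .
\end{equation}

Let $\lambda$ be the largest eigenvalue of $\Ric$, and put $Y=\chi\cdot(2|t|\lambda-1)$.

\begin{lem}\label{sharp}
If $t'_j\le t_j$ and $t_j'\to0$, then
\[
|t_j'|\,Y(x_j,t_j')\le\big(\tfrac14+o(1)\big)\ep+\frac{C\ep^2}{|t_j'|}.
\]
\end{lem}

\begin{proof}
Since the sectional curvature is nonnegative, $(\partial_t-\Delta)\lambda\le2\lambda^2$ weakly. So $(\partial_t-\Delta)(|t|Y)\le Y^2$ where $G<\delta_0$. We also have $|Y|\le CU$. Treating the cutoff region as in Lemma \ref{sub}, we get $(\partial_t-\Delta)(|t|Y)\le CU^2$ on $M$. Write $\mu_s=\nu_{x_j,t_j';s}$. For fixed $s\in(-1,0)$, \eqref{Ubound} gives
\[
|t'_j|\,Y(x_j,t_j')\le\int|s|Y\,d\mu_s+\frac{C\ep^2}{|t'_j|}.
\]
The Ricci tensor of \eqref{form} equals $\tr Q^\alpha-u_\alpha$ on $V_\alpha$. Hence, locally uniformly,
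\[
\ep^{-1}|s|Y(\cdot,s)\to\max_\alpha Q^\alpha(x,x)\le Q(x,x).
\]
The functions on the left are bounded in $L^2(\mu_s)$ by \eqref{Ubound}. With \eqref{var}, this yields
\[
\limsup_{j\to\infty}\ \ep^{-1}\int|s|Y\,d\mu_s\le Q(e,e)+C\sqrt{|s|}.
\]
Let $s\to0$ and use \eqref{e}.
\end{proof}

\begin{lem}\label{survive}
$t_j=-(1+\theta)\ep/4$ for all large $j$.
\end{lem}

\begin{proof}
Otherwise $|t_j|R(x_j,t_j)=b>n$ along a subsequence. Then $U(x_j,t_j)\ge\delta_0$, so $|t_j|\le C\ep$ by \eqref{Ubound}. We may assume that $t_j/\ep\to t_*\le-(1+\theta)/4$. By (P1), the flows $(M,\ep^{-1}g_j(\ep t),x_j)$ subconverge to an ancient flow on $(-\infty,t_*]$ with $|t_*|R(x_\infty,t_*)=b$.

By \eqref{Ubound}, $U\le C/|t|$ everywhere on the limit. So for $t\ll0$ the limit is a Type I $\kappa$-solution, and it is locally symmetric by (P3). It remains so up to time $t_*$. Indeed, the estimate $|\partial_tR|\le CR^2$ keeps the curvature bounded for a short while after any locally symmetric time, and then the maximum principle preserves $\nabla\Rm=0$.

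Therefore $\lambda=1/(2(t_\infty-t))$ on the limit, for some $t_\infty>t_*$. Lemma \ref{sharp} with $t_j'=\ep t$ gives, for $t\ll0$,
\[
\frac{-t_\infty|t|}{t_\infty+|t|}=|t|\,(2|t|\lambda-1)\le\frac14+\frac C{|t|}.
\]
Letting $t\to-\infty$, we get $t_\infty\ge-1/4$. Hence
\[
b=|t_*|R(x_\infty,t_*)\le\frac{n|t_*|}{2(|t_*|-1/4)}\le\frac{n(1+\theta)}{2\theta}=\frac b2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
Fix $s\in(-1,0)$. The function $|x|$ descends to the asymptotic shrinker and is $1$-Lipschitz. It equals $1$ at the limit of $x_j$, and is at most $C\sqrt{|s|}$ at any limit of centers of $\nu_s$. By \eqref{tail}, \eqref{var} and the monotonicity of $W_1$,
\[
\int d_{t_j}(x_j,\cdot)\,d\nu_{t_j}\ge W_1(\nu_{x_j,t_j;s},\nu_s)\ge1-C\sqrt{|s|}-o(1).
\]
As $s$ is arbitrary and $t_j\to0$, we get $d_{t_j}(x_j,p_{t_j})\ge1-o(1)$ for the flow $g_j$.

In the original flow, this distance is at least $(1-o(1))\sqrt{T_j}$, and it is measured at the time $t=T_jt_j$. By Lemma \ref{survive}, $|t|\log|t|=(1+\theta+o(1))T_j/4$. So the upper limit in Theorem \ref{dist} is at least $2/\sqrt{1+\theta}$. Let $\theta\to0$.
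\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{compact}}

Suppose that a compact set $\Sigma$ in a $\kappa$-solution satisfies
\begin{equation}\label{A}
R(x,t)\le A\,\frac{\log|t|}{|t|}\quad\text{for }x\in\Sigma\text{ and }t\ll0,\quad\text{with }0<A<1 .
\end{equation}
Join $p$ to $x\in\Sigma$ during the time interval $[-1,0]$, and then stay at $x$. This curve shows that, uniformly on $\Sigma$,
\[
\ell_{p,0}(x,t)\le\frac1{2\sqrt{|t|}}\Big(C+A\int_1^{|t|}\frac{\log s}{\sqrt s}\,ds\Big)\le A\log|t|+C .
\]
Applying Lemma \ref{W1} to $x$ and to $p_t$, we obtain
\begin{equation}\label{upper}
\limsup_{t\to-\infty}\ \max_{x\in\Sigma}\frac{d_t(x,p_t)}{\sqrt{|t|\log|t|}}\le2\sqrt A<2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize by $R+|\nabla f|^2=1$, and let $\Sigma$ be a regular level set of $f$. By Lemma \ref{steady}(1), $\max R=1$ and \eqref{hyp} implies \eqref{A}. Then \eqref{upper} and Theorem \ref{dist}(b) give $k\le1$. By Lemma \ref{steady}(2), $k=1$.

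Let $T_j\to\infty$ be any sequence. The functions $T_j^{-1/2}(f_{-T_j}-T_j)$ subconverge smoothly to $x_1$, whose zero set is compact and regular. So one component of $\{f_{-T_j}=T_j\}$ converges to this zero set. By Lemma \ref{steady}(1) there is no other component. Hence $T_j\max_{\{f=T_j\}}R$ is bounded along a subsequence. As the sequence was arbitrary and $f/\rho\to1$, we get $R\le C/\rho$. Theorem \ref{DZ} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Here \eqref{A} holds with $\Sigma=M$. By \eqref{upper} and Theorem \ref{dist}(a), $k=0$. Every limit in (P4) is then compact, so the convergence takes place on all of $M$. Thus $|t|R$ is bounded, and the flow is locally symmetric by (P3).
\end{proof}

\subsection{Further remarks}

The constant in Theorem \ref{compact} is optimal for each $n\ge3$, and the constant in Theorem \ref{main} is optimal for $n=4$. For $n\ge5$ we expect Lai's solitons to satisfy \eqref{lai} as well. This agrees with the two-sided bounds of \cite{Xi}, but we have not proved it.

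Deng and Zhu \cite{DZ} also conjectured that, under exactly linear decay, nonnegative sectional curvature suffices in all dimensions. Our argument does not reach that conjecture. It needs $\Rm\ge0$ to know that $N$ is symmetric, and again in Proposition \ref{class}.

\end{document}
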